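# Spikes in quantum trajectories: a model-free law and its exceptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The jumps of a strongly monitored qubit come with spikes, whose heights $h$ follow a Poisson law of intensity proportional to $dh/h^2$. We prove that this law does not depend on the model. Any continuous trajectory with bounded jump rates lies within $O(\sqrt I)$ of the spike process, where $I$ is the observer's mean square error. The constant is independent of the dimension, the exponent is optimal, and the measurement may be inefficient or adaptive. We deduce the law for interacting spin lattices, uniformly in their size, and for metastable phases with internal dynamics. We then allow detectors that click, and find all the Poisson laws they can produce on the qubit. For a jump rate $\lambda$, a height measure $\mu$ occurs if and only if $\mu([q,1))\le\lambda(1-q)/q$ for all $q$.

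## I. Introduction

Strong continuous monitoring makes a quantum system jump between pointer states. Tilloy, Bauer and Bernard [1] noticed that the trajectory also makes instantaneous aborted jumps, which they named spikes. They derived the Poisson law of the spikes for a classical two-state filter and for a qubit, and conjectured that spikes occur in every tightly monitored system. The law was later traced to reflected Brownian motion [2] and proved for one-dimensional diffusions [3–5]. It was found again for qubits under photon counting [6] and proved for one-dimensional resetting processes [7]. The authors of [7] leave open why the same intensity should appear without any Brownian motion. In higher dimension the jumps are under control [8–10], but in a sense that erases the spikes. The rigorous treatments of spikes that we know of all rely on a one-dimensional Markov structure.

In this article we remove that structure and determine how far the law extends. We show, with an explicit error bound, that a continuous trajectory has Poisson spikes as soon as it resolves the jumps. We then show that no detector produces more spikes than a diffusive one, and that every Poisson law compatible with this constraint is produced by some detector. We first treat a classical particle, for which the mechanism is easy to see, and then carry the results over to quantum systems of arbitrary size.

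## II. A classical toy model with an arbitrary camera

A particle hops between two compartments, and $R_t\in\{0,1\}$ is its position. Its hopping rates may depend on anything that has already happened, provided they are bounded by a constant $\Lambda$. An observer films it with a camera that we leave unspecified. If $\mathcal F_t$ denotes the record up to time $t$, the best estimate of the position is $Q_t=\mathbb P(R_t=1|\mathcal F_t)$. Projecting the dynamics of $R$ on the record [11] gives

$$
Q_t=Q_0+\int_0^t(j^0_s-j^1_s)\,ds+M_t+w_t,\qquad 0\le j^0\le\Lambda(1-Q),\quad 0\le j^1\le\Lambda Q. \tag{1}
$$

Here $M$ is a martingale with $M_0=0$, and $j^i$ is the estimated probability current out of compartment $i$. The remainder $w$ vanishes for the particle. We keep it, with $w_0=0$, because the quantum case needs it.

The results of this section hold for any adapted càdlàg process with values in $[0,1]$ that satisfies (1), on a filtered space with the usual conditions. We fix a horizon $T$ and set

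$$
I=\mathbb E\int_0^TQ_t(1-Q_t)\,dt,\qquad \varepsilon^2=\mathbb E\big[\operatorname{osc}(w)^2\big],\qquad F^i_t=\int_0^tj^i_s\,ds, \tag{2}
$$

where $\operatorname{osc}(w)=\sup_{s,t\le T}|w_t-w_s|$. For the particle, $I=\mathbb E\int_0^T(Q_t-R_t)^2dt$ is the mean square error. We say that the *rates are constant* if $j^0=\lambda_0(1-Q)$ and $j^1=\lambda_1Q$ with $\lambda_0,\lambda_1>0$.

Let us describe the possible limits. Take two measures $\mu_0,\mu_1$ on $(0,1)$, finite away from $0$. Draw the graph on $[0,T]$ of a two-state Markov chain that leaves $i$ at rate $\lambda_i$, with a vertical segment at each jump. While the chain is at $i$, attach a vertical spike of length $h$ at each point $(t,h)$ of a Poisson process of intensity $dt\,\mu_i(dh)$. We call this random compact set $\mathcal S(\mu_0,\mu_1)$. The law of [1] is

$$
\mu_i=\lambda_i\nu,\qquad \nu(dh)=dh/h^2 .
$$

As in [5], convergence of graphs means convergence in law for the Hausdorff distance. Discontinuities are filled by vertical segments.

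This law has a Brownian description. Let $\beta=\beta_0+W+\ell^0-\ell^1$ be a Brownian motion reflected in $[0,1]$, where the nondecreasing process $\ell^i$ grows only when $\beta=i$. By Itô's theory [12, Ch. XII], the excursions from $i$, indexed by $\ell^i$, are Poissonian, and those reaching a distance $h\le1$ occur at rate $1/h$. For $\beta_0\in\{0,1\}$, the curve

$$
v\mapsto\big(\ell^0_v/\lambda_0+\ell^1_v/\lambda_1,\ \beta_v\big), \tag{3}
$$

cut at time $T$, therefore has the law of $\mathcal S(\lambda_0\nu,\lambda_1\nu)$ [2,5].

When $I$ is small, the drift in (1) acts almost only at the two walls, where it pushes inwards. It then plays the role of a reflection, and this alone fixes the law of the spikes.

**Proposition 1.** *Let $Q$ satisfy (1) with $M$ and $w$ continuous. On an extension of the probability space there are a reflected Brownian motion $\beta$ started at $Q_0$, and a continuous nondecreasing time change $v(t)$ with $v(0)=0$, such that*

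$$
\Delta=\sup_{t\le T}\max\big\{|Q_t-\beta_{v(t)}|,\ |F^0_t-\ell^0_{v(t)}|,\ |F^1_t-\ell^1_{v(t)}|\big\}
$$

*satisfies*

$$
\mathbb E\min(\Delta,1)\le 88\,(1+\Lambda T)\big(\sqrt{\Lambda I}+\varepsilon\big). \tag{4}
$$

*For a sequence of such processes with the same constant rates, the same $Q_0\in\{0,1\}$ and $\varepsilon\to0$, the graphs converge to $\mathcal S(\lambda_0\nu,\lambda_1\nu)$ if and only if $I\to0$.*

The proof is in Appendix A1, where we also show that the exponent of $I$ cannot be improved.

The proposition covers every camera whose signal is read in white noise, including cameras steered by earlier pictures. Making such a camera more accurate brings its estimate closer to the spiky limit. If the rates fluctuate, the spikes leaving $i$ are still Poissonian, with intensity $dF^i\,dh/h^2$: their clock is the integrated current. A Lipschitz drift $b(Q)$ with $b(0)>0>b(1)$, as in [5], is also covered. It differs from $b(0)(1-Q)+b(1)Q$ by $O(Q(1-Q))$, and this difference can be put in $w$.

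Some cameras give discontinuous estimates. Let $K\in[1,\infty]$ be such that no discontinuity multiplies the odds $Q/(1-Q)$ by more than $K$. An estimate that first reaches a level $q$ from below then lands at most at

$$
q^{(K)}=\frac{Kq}{1-q+Kq},\qquad q^{(\infty)}=1 .
$$

**Proposition 2.** *Let $Q$ satisfy (1) with constant rates and $Q_0=0$. Take times $0=t_0<\dots<t_m\le T$ and levels $q_1,\dots,q_m\in(0,1)$. Let $p$ be the probability that $Q<q_k$ throughout $[t_{k-1},t_k]$ for every $k$. Then*

$$
\exp\Big(-\lambda_0\sum_k\frac{t_k-t_{k-1}}{q_k}\Big)-C(\sqrt I+\varepsilon)\ \le\ p\ \le\ \exp\Big(-\lambda_0\sum_k\frac{t_k-t_{k-1}}{q_k^{(K)}}\Big)+C(\sqrt I+\varepsilon), \tag{5}
$$

*where $C$ depends only on $\lambda_0,\lambda_1,T$ and the levels. If graphs with $\varepsilon\to0$ and a common $K$ converge to $\mathcal S(\mu_0,\mu_1)$, then for all $q\in(0,1)$,*

$$
\frac{\lambda_0}{K}\,\frac{1-q}{q}\ \le\ \mu_0([q,1))\ \le\ \lambda_0\,\frac{1-q}{q}. \tag{6}
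$$

The proof is in Appendix A2. The mirror statement holds for the spikes leaving $1$.

For $K=1$ the two sides of (5) agree in the limit. They give the probability that a Poisson process of intensity $\lambda_0\,dt\,dh/h^2$ has no point above a given step function, where $h\ge1$ stands for a complete jump. This answers the question of [7]. The law $dh/h^2$ reflects the absence of overshoot, and a process that creeps up and resets has no more overshoot than a diffusion.

For photographs of fixed quality, each correct with probability $\pi>1/2$, one has $K=\pi/(1-\pi)$. A majority vote over the latest photographs shows that $I\to0$ as their frequency grows. Equation (5) then proves that spikes survive without any continuum limit, as the simulations of [1] had indicated.

## III. The quantum realm

Consider a system of any finite dimension with Lindbladian $\mathcal L$. We call *monitoring scheme* any adapted càdlàg process of density matrices such that $\rho_t-\int_0^t\mathcal L\rho_s\,ds$ is a martingale. This includes homodyne detection, heterodyne detection and photon counting, with any efficiency and any adaptive choice of local oscillators [13]. A scheme is *diffusive* if $\rho_t$ is continuous.

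We follow a population $Q_t=\operatorname{tr}(P\rho_t)$, where $0\le P\le1$. There is no hidden position now, and the drift of $Q$ may be very large. It is enough that a nearby observable be slow. Take Hermitian operators $A,J^0,J^1$ with $0\le J^0\le\Lambda(1-P)$ and $0\le J^1\le\Lambda P$. Let $M$ be the martingale part of $\operatorname{tr}(A\rho_t)$. Then (1) holds with $j^i=\operatorname{tr}(J^i\rho)$ and

$$
w_t=\operatorname{tr}[(P-A)(\rho_t-\rho_0)]+\int_0^t\operatorname{tr}[(\mathcal L^\dagger A-J^0+J^1)\rho_s]\,ds,
$$

so that

$$
\operatorname{osc}(w)\le\varepsilon_{\mathcal L}:=2\|A-P\|+T\,\|\mathcal L^\dagger A-J^0+J^1\| . \tag{7}
$$

The number $\varepsilon_{\mathcal L}$ depends only on the master equation. The detector enters (4) only through $I$, and the dimension does not enter at all.

We consider three situations, writing $\mathcal D[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$.

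**(a) A slow mode.** The Lindbladian is arbitrary, and $\mathcal L^\dagger$ has a Hermitian eigenoperator with eigenvalue $-\kappa<0$. We shift and rescale this operator into a $P$ whose extreme eigenvalues are $0$ and $1$. Such observables describe two-phase metastability [14,15].

**(b) A spin lattice.** There are $N$ spins, and

$$
\mathcal L=-i\sqrt\gamma\,[H,\cdot\,]+\gamma\sum_y\mathcal D[\sigma^z_y].
$$

The Hamiltonian is a sum of terms of norm at most $k$. Each term acts on at most $k$ spins, and each spin appears in at most $k$ terms. The channel $\sigma^z_x$ of one spin is read by homodyne detection with efficiency $\eta>0$. The other channels are unread or read diffusively in any way. We take $P=(1+\sigma^z_x)/2$.

**(c) Phases with internal dynamics.** Here $\mathcal L=\gamma\mathcal L_0-i\sqrt\gamma\,[H,\cdot\,]+\mathcal L_2$, with fixed Lindbladians $\mathcal L_0$ and $\mathcal L_2$. The kernel of $\mathcal L_0^\dagger$ is spanned by operators $P_1,\dots,P_n\ge0$ of sum $1$, and $\mathcal L_0$ has stationary states $\varrho_j$ with $\operatorname{tr}(P_i\varrho_j)=\delta_{ij}$. Fixed homodyne detectors read some jump operators of $\mathcal L_0$, which need not be Hermitian or commute. We assume only that, under $\mathcal L_0$, the records issued from $\varrho_1,\dots,\varrho_n$ have different laws. Their means may coincide. We take $P=\sum_{i\in U}P_i$ for a set $U$ of phases.

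**Proposition 3.** *Every diffusive scheme obeys (4) with $\varepsilon\le\varepsilon_{\mathcal L}$. Moreover, for any initial state:*

*(a) For a slow mode, (4) holds with $\varepsilon=0$, $J^0=\lambda_0(1-P)$ and $J^1=\lambda_1P$, where $\lambda_0,\lambda_1\ge0$ and $\lambda_0+\lambda_1=\kappa$.*

*(b) For a spin lattice and $\gamma\ge1$, one has $\mathbb E\min(\Delta,1)\le C\gamma^{-1/4}$, where $C$ depends on $k,\eta,T$ but not on $N$. The currents $J^0,J^1$ are those of spin $x$ in the classical dynamics with rates $|H_{zz'}|^2/d(z,z')$. Here $z,z'$ are spin configurations and $d$ is their Hamming distance.*

*(c) For phases with internal dynamics, $\mathbb E\min(\Delta,1)\to0$ as $\gamma\to\infty$. The currents are $J^0=\sum_{j\notin U,\,i\in U}g_{ji}P_j$ and $J^1=\sum_{j\in U,\,i\notin U}g_{ji}P_j$, for a Markov generator $g$ given in Appendix B1.*

The proof is in Appendices B1–B3.

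Case (a) says that any real slow mode displays the spikes of [1] once a diffusive detector resolves it. In case (b), take $H=\sum_{\langle x,y\rangle}(\sigma^+_x\sigma^-_y+\text{h.c.})$. A down spin then spikes with intensity $\frac12n_t\,dt\,dh/h^2$, where $n_t$ is its number of up neighbours, estimated given that the spin is down. In case (c), the choice $P=1-P_j$ shows that the spikes out of phase $j$ have intensity $|g_{jj}|\,dt\,dh/h^2$ during the time spent in that phase.

Let us return to the qubit of [1]:

$$
\mathcal L=-\tfrac i2\sqrt\gamma\,\omega\,[\sigma^y,\cdot\,]+\gamma\mathcal D[\sigma^z],\qquad P=\tfrac12(1+\sigma^z),\qquad\omega>0. \tag{8}
$$

The observable $A=P-\omega\sigma^x/(4\sqrt\gamma)$ satisfies

$$
\mathcal L^\dagger A=\lambda(1-P)-\lambda P,\qquad\lambda=\omega^2/4 .
$$

Every scheme thus has constant rates $\lambda_0=\lambda_1=\lambda$, with $\varepsilon_{\mathcal L}=\omega/(2\sqrt\gamma)$. (The prefactor of the spike law is the jump rate. With the normalization (8) it is $\omega^2/4$, where [1] prints $\omega^2$.)

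The master equation fixes the jumps. The next proposition gives the exact freedom that it leaves for the spikes.

**Proposition 4.** *Let $\mu_0,\mu_1$ be measures on $(0,1)$, finite away from $0$. There are monitoring schemes for (8) whose graphs converge to $\mathcal S(\mu_0,\mu_1)$ as $\gamma\to\infty$, from both initial pointer states, if and only if*

$$
\mu_i([q,1))\le\lambda\,\frac{1-q}{q}\qquad\text{for } i=0,1\text{ and all }q\in(0,1). \tag{9}
$$

*A single photodetector with an adaptive local oscillator suffices.*

The proof is in Appendix B4.

The law of [1] is the case of equality in (9), and $\mu_0=\mu_1=0$ is a trajectory with no spikes. The one-sided and thinned laws found in [6] are of the intermediate type. Our construction tunes the local oscillator so that a click prepares a chosen state, an idea due to [16,17]. Condition (9) is a form of Doob's maximal inequality, and converses to that inequality for a single abstract martingale are classical [18,19]. Here the converse is achieved by a physical detector, for a fixed master equation and a whole Poisson process of spikes.

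## IV. Discussion

Spikes require no special dynamics. Bounded currents, a continuous estimate and a small error already force the law $dh/h^2$. This establishes the ubiquity conjectured in [1] for all diffusive schemes that resolve a slow population. Proposition 4 shows that the conjecture cannot extend to all detectors.

The results also constrain real-time control. Suppose an alarm is raised whenever $Q$ rises from $0$ to $q$. In the strong measurement limit, every diffusive detector gives on average $(1-q)/q$ false alarms per true jump, whatever its efficiency or adaptivity. By (6), a detector with bounded likelihood ratios retains at least a fraction $1/K$ of them. Spikes can be eliminated only if single clicks can carry unbounded evidence.

Some questions remain open. With three phases or more, we obtain the law of each population, but not the direction of a spike in state space. We give no rate in case (c), and we do not claim that $\gamma^{-1/4}$ is optimal in case (b). Adaptive counting can also have non-Poissonian limits. They obey (5), but we have not classified them.

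## Appendix A: Proofs for the toy model

### 1. Continuous estimates

Let $Y=Q_0+M+L^0-L^1$ solve the Skorokhod problem in $[0,1]$. This means that $Y\in[0,1]$, and that $L^i$ is continuous, nondecreasing, starts at $0$ and grows only when $Y=i$. The solution exists and is unique for every continuous input [20].

By the Dambis–Dubins–Schwarz theorem [12, Ch. V], $M_t=W_{v(t)}$ with $v=\langle M\rangle$ and $W$ a Brownian motion on an extension of the space. Uniqueness gives $Y_t=\beta_{v(t)}$ and $L^i_t=\ell^i_{v(t)}$. Set

$$
\hat I=\int_0^TQ(1-Q)\,dt,\qquad\delta=2\sqrt{\Lambda\hat I}+\operatorname{osc}(w).
$$

*Step 1: $|Q-Y|\le\delta$.* This is a two-sided version of the approximate Skorokhod lemma of [3], with the error expressed through $\hat I$. Write

$$
D=Q-Y=w+(F^0-L^0)-(F^1-L^1).
$$

Suppose that $D_t>a>0$, and let $s$ be the last time before $t$ at which $D_s=a$. On $(s,t]$ we have $Q=Y+D>a$ and $Y=Q-D<1$. Hence $L^1$ is constant there, and $j^0\le\Lambda Q(1-Q)/a$. Since $L^0$ and $F^1$ are nondecreasing,

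$$
D_t\le a+\operatorname{osc}(w)+\Lambda\hat I/a .
$$

This bound also holds when $D_t\le a$. Optimizing over $a$ gives $D_t\le\delta$, and the bound on $-D_t$ is symmetric.

*Step 2: the clocks.* Cut $[0,T]$ into alternating low and high intervals. A low interval ends when $Q$ hits $2/3$, and a high one ends when $Q$ hits $1/3$. The first interval is low if $Q_0\le1/2$ and high otherwise. Let $n$ be the number of intervals, and assume that $\delta\le1/12$.

On a high interval $Y>0$, so $L^0$ is constant, and $j^0\le3\Lambda Q(1-Q)$. Over any part of it, $F^0-L^0$ thus changes by at most $3\Lambda\int Q(1-Q)\,dt$. The same holds for $F^1-L^1$ on a low interval.

Now $F^0-L^0=(D-w)+(F^1-L^1)$, and the oscillation of $D-w$ is at most $3\delta$. Summing over the intervals gives

$$
|F^0-L^0|\le3n\delta+3\Lambda\hat I\le4n\delta,
$$

where we used $\Lambda\hat I\le\delta^2/4$. By symmetry, $\Delta\le4n\delta$.

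*Step 3: the number of intervals.* Let $\chi$ be the predictable process equal to $1$ on low intervals and $-1$ on high ones. Sum the increments of $Q$ over the intervals with these signs. The first complete interval contributes a nonnegative amount, each later complete interval contributes $1/3$, and the last interval contributes at least $-1$. By (1),

$$
\frac{n-2}{3}-1\le\Big|\int_0^T\chi\,dM\Big|+\Lambda T+n\operatorname{osc}(w).
$$

For $\delta\le1/12$ this gives

$$
n\le n_*:=4\Big(\frac53+\Lambda T+\Big|\int_0^T\chi\,dM\Big|\Big).
$$

For $\delta>1/12$ we have $4n_*\delta>1$. In both cases $\min(\Delta,1)\le4n_*\delta$.

We may assume $\varepsilon\le1/12$, since (4) is otherwise trivial. The Itô isometry and (1) give

$$
\Big\|\int_0^T\chi\,dM\Big\|_2=\|M_T\|_2\le1+\Lambda T+\varepsilon, \tag{A1}
$$

so $\|n_*\|_2\le11(1+\Lambda T)$. Also $\|\delta\|_2\le2\sqrt{\Lambda I}+\varepsilon$. The Cauchy–Schwarz inequality yields (4).

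*Step 4: graphs.* For constant rates, $F^0_t/\lambda_0+F^1_t/\lambda_1=t$ exactly. Let $\bar\lambda=1/\lambda_0+1/\lambda_1$. The graph of $Q$ is then within Hausdorff distance $(1+\bar\lambda)\Delta$ of the piece $v\le v(T)$ of the curve (3).

If $\bar\lambda\Delta<y$, this piece contains the curve cut at time $T-y$ and is contained in the curve cut at time $T+y$. The distance between these two sets has a law that does not depend on $Q$. It tends to $0$ with $y$, because almost surely no spike occurs at time $T$. So $I\to0$ implies convergence of the graphs.

Conversely, suppose that graphs converge to any $\mathcal S(\mu_0,\mu_1)$; continuity is not needed here. The Lebesgue measure of the times at which a compact set meets the strip $a\le Q\le1-a$ is upper semicontinuous for the Hausdorff distance. It vanishes almost surely on $\mathcal S(\mu_0,\mu_1)$. Its expectation therefore tends to $0$, and $\limsup I\le aT$ for every $a>0$. ∎

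*Optimality of the exponent.* Take $\lambda_0=\lambda_1=\lambda$, $Q_0=0$, and a small $u$ with $\lambda u\le1/10$. Keep the camera off until time $u$, and then use a diffusive camera so accurate that $I\le\lambda u^2$. On $[0,u]$ we have $Q_t\le\lambda t$, and $F^0_u\ge0.9\lambda u$.

With probability $1-e^{-1/4}$, $\beta$ reaches $2\lambda u$ while $\ell^0\le\lambda u/2$. On this event, either $\ell^0_{v(u)}\le\lambda u/2$, or $\beta_{v(t)}=2\lambda u$ for some $t\le u$. In both cases $\Delta\ge0.4\lambda u$. Every coupling and time change thus gives $\mathbb E\min(\Delta,1)\ge0.08\sqrt{\lambda I}$.

### 2. Discontinuous estimates

Write $\zeta=\sqrt I+\varepsilon$ and $\Lambda=\max(\lambda_0,\lambda_1)$. We first bound the error at a fixed time. The function $f(x)=x(1-x)$ is concave and $1$-Lipschitz on $[0,1]$. For $s<t$, Jensen's inequality and (1) give

$$
\mathbb Ef(Q_t)\le\mathbb Ef\big(\mathbb E[Q_t|\mathcal F_s]\big)\le\mathbb Ef(Q_s)+\Lambda(t-s)+\varepsilon .
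$$

Average over $s\in[t-u,t]$ if $t\ge u$, and take $s=0$ otherwise. This gives $\mathbb Ef(Q_t)\le I/u+\Lambda u+\varepsilon$. Optimizing over $u$,

$$
\mathbb E[Q_t(1-Q_t)]\le C\zeta\qquad(t\le T). \tag{A2}
$$

Next fix $r\in(0,1]$ and $s<t$, and put $\kappa=\lambda_0/r$ and $X=Q-w$. By (1), the process $u\mapsto e^{\kappa(u-t)}(1-X_u/r)$ is a martingale plus a drift

$$
e^{\kappa(u-t)}\big[(\lambda_0+\lambda_1)Q_u-\kappa X_u\big]/r .
$$

For $G\in\mathcal F_s$ and a stopping time $\sigma\in[s,t]$, optional stopping gives

$$
\Big|\mathbb E\big[1_G\,e^{\kappa(\sigma-t)}(1-Q_\sigma/r)\big]-e^{-\kappa(t-s)}\mathbb P(G)\Big|\le C\Big(\varepsilon+\mathbb E[1_GQ_s]+\mathbb E\Big[1_G\int_s^\sigma Q_u\,du\Big]\Big). \tag{A3}
$$

The constant is uniform for $r$ bounded away from $0$.

Let $G_k$ be the event that the first $k$ constraints hold, $G_0$ being the sure event. Take $s=t_{k-1}$, $t=t_k$ and $G=G_{k-1}$. Let $\tau$ be the first time $u\ge s$ at which $Q_u\ge q_k$, and let $\sigma=\min(\tau,t)$. Then $G_k=G\cap\{\tau>t\}$.

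Whenever $Q<q$ we have $Q\le Q(1-Q)/(1-q)$. Together with (A2), this shows that the right side of (A3) is at most $C\zeta$, and so is $\mathbb E[1_{G_k}Q_t]$. We now make two choices of $r$.

For $r=q_k$, the variable in the expectation on the left of (A3) is at most $1_{G_k}$. Hence

$$
\mathbb P(G_k)\ge e^{-\lambda_0(t-s)/q_k}\,\mathbb P(G_{k-1})-C\zeta .
$$

For $r=q_k^{(K)}$, this variable is nonnegative on $\{s<\tau\le t\}$, since $Q_\tau\le r$ there. It is at least $-1_GQ_s/r$ on $\{\tau=s\}$, and it equals $1-Q_t/r$ on $G_k$. Hence

$$
\mathbb P(G_k)\le e^{-\lambda_0(t-s)/r}\,\mathbb P(G_{k-1})+C\zeta .
$$

Induction on $k$ proves (5).

If the graphs converge to $\mathcal S(\mu_0,\mu_1)$, then $I\to0$ by Step 4 above. The maximal height of a compact set is continuous for the Hausdorff distance. So, if $q$ is not an atom of $\mu_0$,

$$
\mathbb P(Q<q\text{ on }[0,T])\to\exp\big(-T[\lambda_0+\mu_0([q,1))]\big).
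$$

Comparing with (5) for $m=1$, and using $1/q^{(K)}-1=(1-q)/(Kq)$, gives (6) at such $q$. Left continuity extends it to all $q$. ∎

## Appendix B: Proofs for quantum systems

### 1. Slow observables

The first assertion of Proposition 3 follows from (7) and Proposition 1.

In case (a), $\mathcal L^\dagger P=-\kappa(P-p)$ for some real $p$. Taking the trace against a stationary state shows that $p\in[0,1]$. We may thus choose $A=P$, $\lambda_0=\kappa p$ and $\lambda_1=\kappa(1-p)$.

For (b) and (c) we use a perturbed test function [21]. The resulting rates are the usual second-order ones [8,9]. Write $\mathcal L=\gamma\mathcal L_0+\sqrt\gamma\,\mathcal L_1+\mathcal L_2$ with $\mathcal L_1^\dagger=i[H,\cdot\,]$, and $\mathcal L_2=0$ in case (b).

The semigroup generated by $\mathcal L_0^\dagger$ is bounded, so the kernel and the range of $\mathcal L_0^\dagger$ are complementary. Let $\Pi$ be the projection on the kernel along the range. Let $\mathcal G$ be the inverse of $\mathcal L_0^\dagger$ on the range, extended by $0$ on the kernel.

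In both cases $\mathcal L_0^\dagger P=0$ and $\Pi\mathcal L_1^\dagger P=0$, as we check below. Define

$$
A_1=-\mathcal G\mathcal L_1^\dagger P,\qquad Z=\mathcal L_1^\dagger A_1+\mathcal L_2^\dagger P,\qquad A_2=-\mathcal GZ,\qquad B=\Pi Z .
$$

For $A=P+\gamma^{-1/2}A_1+\gamma^{-1}A_2$, the terms of order $\gamma$ and $\sqrt\gamma$ cancel, leaving

$$
\mathcal L^\dagger A=B+\gamma^{-1/2}(\mathcal L_1^\dagger A_2+\mathcal L_2^\dagger A_1)+\gamma^{-1}\mathcal L_2^\dagger A_2 . \tag{B1}
$$

It remains to write $B=J^0-J^1$ and to bound $I$. In case (c), the generator $g$ is defined by $B=\sum_jg_{ji}P_j$ when $P=P_i$.

### 2. Case of the spin lattice

Here $\mathcal L_0^\dagger|z\rangle\langle z'|=-2d(z,z')\,|z\rangle\langle z'|$. So $\Pi$ extracts the diagonal, and $\Pi\, i[H,P]=0$ because $P$ is diagonal.

The maps $\Pi$ and $\mathcal G$ do not enlarge the support of an operator. On operators acting on $m$ given spins, their norms are bounded in terms of $m$ alone. The map $\mathcal L_1^\dagger$ sends such an operator to one acting on at most $(1+k^2)m$ spins, and multiplies its norm by at most $2k^2m$. The norms of $A_1$, $A_2$, $B$ and $\mathcal L_1^\dagger A_2$ are therefore bounded in terms of $k$ alone.

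Write $P(z)\in\{0,1\}$ for the diagonal entries of $P$. For $z\ne z'$,

$$
(A_1)_{zz'}=\frac{iH_{zz'}\,[P(z')-P(z)]}{2d(z,z')},\qquad\text{whence}\qquad B_{zz}=\sum_{z'\ne z}\frac{|H_{zz'}|^2}{d(z,z')}\,[P(z')-P(z)] .
$$

We can take $J^0=(1-P)B$, $J^1=-PB$ and $\Lambda=\|B\|$. By (B1), $\varepsilon_{\mathcal L}\le C\gamma^{-1/2}$.

The detector at $x$ contributes to $d\rho$ the term

$$
\sqrt{\eta\gamma}\,\big[\sigma^z_x\rho+\rho\sigma^z_x-2\operatorname{tr}(\sigma^z_x\rho)\rho\big]dW^x,
$$

with $W^x$ orthogonal to the other noises. The coefficient of $dW^x$ in $dM$ thus differs from $4\sqrt{\eta\gamma}\,Q(1-Q)$ by at most $4\sqrt{\eta\gamma}\,\|A-P\|$. The bound on $\|M_T\|_2$ in (A1) gives

$$
16\eta\gamma\,\mathbb E\int_0^T\big(Q(1-Q)-\|A-P\|\big)_+^2\,dt\le(1+\Lambda T+\varepsilon_{\mathcal L})^2 .
$$

By the Cauchy–Schwarz inequality, $I\le C\gamma^{-1/2}$. Equation (4) then gives the rate $\gamma^{-1/4}$, uniformly in $N$. ∎

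### 3. Case of phases with internal dynamics

Here $\Pi O=\sum_j\operatorname{tr}(\varrho_jO)P_j$. The conditions $0\le P_i\le1$ and $\operatorname{tr}(P_i\varrho_j)=\delta_{ij}$ imply $P_i\varrho_j=\varrho_jP_i=\delta_{ij}\varrho_j$. Hence $\Pi\,i[H,P_i]=0$.

Equation (B1), Duhamel's formula and the contractivity of $e^{t\mathcal L^\dagger}$ give

$$
\operatorname{tr}(\varrho_j\,e^{t\mathcal L^\dagger}P_i)\to(e^{tg})_{ji}\qquad(\gamma\to\infty).
$$

So $e^{tg}$ is stochastic and $g$ is a Markov generator. It follows that $B=J^0-J^1$ with the stated currents, that $\Lambda=\max_j|g_{jj}|$ is admissible, and that $\varepsilon_{\mathcal L}\to0$.

To bound $I$, we first show that the unperturbed measurement selects a phase. Stronger results of this kind are known in discrete time [22].

Let $\mathbb P_\rho$ be the law of the record increments under $\mathcal L_0$, starting from $\rho$. It is affine in $\rho$. Given $\mathcal F_t$, the record shifted by $t$ has law $\mathbb P_{\rho_t}$ [13]. For a shift-invariant event $E$, we therefore have $\mathbb P_\rho(E)=\operatorname{tr}(O_E\rho)$ with $\mathcal L_0^\dagger O_E=0$. By Lévy's zero–one law,

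$$
O_E=\sum_j\mathbb P_{\varrho_j}(E)P_j,\qquad\operatorname{tr}(O_E\rho_t)=\mathbb P_\rho(E|\mathcal F_t)\to1_E\quad\text{a.s.} \tag{B2}
$$

Starting from $\varrho_j$, the process $\operatorname{tr}(P_j\rho_t)$ is a martingale in $[0,1]$ that starts at $1$, so it stays at $1$. Then $\operatorname{tr}(O_E\rho_t)$ is constant, and (B2) forces $\mathbb P_{\varrho_j}(E)\in\{0,1\}$. The stationary laws $\mathbb P_{\varrho_j}$ are thus ergodic.

These laws are distinct, so Birkhoff's theorem provides an invariant event $E$ with $\mathbb P_{\varrho_j}(E)=1_{j\in U}$. For this event $O_E=P$. By (B2), $Q_t$ converges almost surely to $0$ or $1$, from every initial state.

The functions $\varphi_u(\rho)=\mathbb E_\rho[Q_u(1-Q_u)]$ are continuous on the compact set of states. They decrease in $u$, because $Q$ is a martingale under $\mathcal L_0$, and they tend to $0$. By Dini's theorem they do so uniformly.

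In the time variable $\gamma t$, the full stochastic master equation differs from the unperturbed one by a drift $O(\gamma^{-1/2})$. Its coefficients are Lipschitz on the set of states. For fixed $u$, Gronwall's lemma and the Markov property give

$$
\sup_{t\ge u/\gamma}\mathbb E[Q_t(1-Q_t)]\le\sup_\rho\varphi_u(\rho)+o(1).
$$

Letting $\gamma\to\infty$ and then $u\to\infty$ shows that $I\to0$. ∎

### 4. Case of the qubit

Necessity of (9) follows from (6) and its mirror image. For sufficiency we construct the schemes. Fix $n\ge3$ and put $q_k=k/n$. We describe the scheme while the qubit is near $Q=0$. Near $Q=1$ we use its mirror image, with $\mu_1$ in place of $\mu_0$.

*The detector.* For real $\alpha$, the operator $c=\sqrt\gamma(\alpha+\sigma^z)$ satisfies $\mathcal D[c]=\gamma\mathcal D[\sigma^z]$. Counting its photons is therefore a monitoring scheme for (8), however $\alpha$ is adapted, and it keeps the state pure.

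A click multiplies the odds $o(Q)=Q/(1-Q)$ by $(\alpha+1)^2/(\alpha-1)^2$. Given a target $r>Q$, we choose

$$
\alpha=\frac{\sqrt{o(r)}+\sqrt{o(Q)}}{\sqrt{o(r)}-\sqrt{o(Q)}}\ge1,
$$

with $\alpha=1$ if $r=1$. A click then sends $Q$ exactly to $r$. Between clicks,

$$
\dot Q\le\tfrac12\omega\sqrt\gamma-4\gamma\alpha\,Q(1-Q).
$$

Put $a=\gamma^{-1/4}$. For large $\gamma$ this gives

$$
\dot Q\le-\gamma^{3/4}\qquad\text{whenever }a\le Q\le1-1/n. \tag{B3}
$$

In the protocol below, $Q$ stays away from the current target between clicks. So $\alpha$ is a bounded Lipschitz function of the state vector, and the process is well defined.

*A random ladder.* Set $m_1=1/q_1$, and $m_k=1+\mu_0([q_k,1))/\lambda$ for $2\le k\le n$. By (9), $m_{k+1}\le m_k\le1/q_k$. Hence

$$
p_k=\frac{m_k-m_{k+1}}{1/q_k-m_{k+1}}\in[0,1]\qquad(k<n),
$$

and $p_1=1$. Build a ladder that contains $q_n=1$, and contains each lower level $q_k$ independently with probability $p_k$. Let $r_k$ be its lowest rung that is at least $q_k$. Since $m_n=1$ and $m_k=p_k/q_k+(1-p_k)m_{k+1}$, downward induction gives

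$$
\mathbb E[1/r_k]=m_k. \tag{B4}
$$

*The protocol.* Starting from $Q\le a$, aim at $q_1$ and wait for a click. Then draw a new ladder and climb it, aiming each time at the next rung. If $Q$ falls to $a$, return to the waiting stage. If $Q$ reaches $1$, switch to the mirror scheme.

By (B3), $Q\le a$ throughout the waiting stage, and $Q=q_1$ at the click that ends it. Apply (A3) with $r=q_1$, stopping at this click. The waiting time $\tau$ satisfies

$$
\mathbb P(\tau>t)=e^{-\lambda t/q_1}+O(a+\varepsilon_{\mathcal L}),
$$

uniformly in the starting state.

Again by (B3), each step of the climb lasts at most $\gamma^{-3/4}$. A step from a rung $r$ ends either at the next rung $r'$ or at $a$. Optional stopping in (1) shows that it succeeds with probability $r/r'+o(1)$, uniformly in the past.

Given the ladder, the climb therefore reaches height $q_k$ or more with probability $q_1/r_k+o(1)$. By (B4), the unconditional probability is $q_1m_k+o(1)$.

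*The limit.* All these estimates hold conditionally on the past. The successive waiting times and heights thus converge jointly to those of a marked Poisson process, in which heights of at least $q_k$ occur at rate

$$
(\lambda/q_1)\,q_1m_k=\lambda m_k .
$$

For $k=n$ this is the jump rate $\lambda$. For $2\le k<n$ it is $\lambda+\mu_0([q_k,1))$.

The duration of each climb tends to $0$, and between climbs $Q$ stays within $a$ of a pointer value. The graph therefore converges to $\mathcal S(\mu_0^n,\mu_1^n)$. Here $\mu_i^n$ is the restriction of $\mu_i$ to $[2/n,1)$ with heights rounded down to the grid, plus an atom at $1/n$.

This set can be coupled with $\mathcal S(\mu_0,\mu_1)$ so that their Hausdorff distance is at most $2/n$. Convergence in law on the space of compact subsets of $[0,T]\times[0,1]$ is metrizable. Letting $n$ grow slowly enough with $\gamma$ completes the proof. ∎
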